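\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{define}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\Ex}{\mathbb{E}}

\title{\bf Dot Products and Distances Over Arbitrary Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove sharp lower bounds on the number of dot products and distances determined by subsets of $\Z_m^n$, for an arbitrary modulus $m$. If $n\geq2$, any two nonempty sets $E,F\subseteq\Z_m^n$ determine at least $(|E||F|)^{1/n}/m$ dot products, and equality is attained for every $m$. For $n\geq3$ they determine at least a third as many distances. A set $E$ in the plane determines $\Omega(|E|/(m\sqrt{\log\log m}))$ distances, and the square root is optimal. These bounds are nontrivial from size about $m^{n/2}$ on. For even $m$, the recent dot product bound of \cite{IMS26} requires size about $m^{n-1/2}$.

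We also treat each modulus individually. Up to powers of the divisor function, we find the least number of dot products of two sets for every $m$ and every density. We do the same for distances in odd dimension when $m$ is odd and squarefree.
\end{abstract}

\section{Introduction}

For nonempty sets $E,F\subseteq\Z_m^n$, the {\em dot product set} and the {\em distance set} are
\[E\cdot F=\{x\cdot y: x\in E,\ y\in F\},\qquad \Delta(E,F)=\{Q(x-y):x\in E,\ y\in F\},\]
where $Q(z)=z_1^2+\cdots+z_n^2$ and all arithmetic is modulo $m$. How small can these sets be, given the sizes of $E$ and $F$? This is the modular form of the distance problems of Erd\H{o}s \cite{Erd46} and Falconer. It was studied over finite fields in \cite{IR07,HIKR11}, and over the rings $\Z_m$ starting with Covert, Iosevich and Pakianathan \cite{CIP12}.

We first describe the known results, taking $E=F$ to have density $\delta$. When $m=p$ is prime, Fourier analysis gives a positive proportion of all values once $\delta\gg p^{-(n-1)/2}$, and for distances this is sharp in odd dimensions \cite{IR07,HIKR11}. For odd prime powers there are results of the same type, with a density threshold that is a power of $p$; see \cite{CIP12}, and \cite{PSTX26} for recent work and further references. For odd $m$ with least prime factor $p$, and $n\geq3$, Covert \cite{Cov15} obtained all distances when $\delta\gg\tau(m)p^{-(n-2)/2}$. Here $\tau$ is the divisor function. The most recent bound for general $m$ is due to Iosevich, Morales and Sant \cite{IMS26}, who refine earlier results of Vinh and of Nguyen Van The and Vinh. They prove
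\begin{equation}\label{eq:ims}
|E\cdot E|\geq\frac{m}{1+\beta_n(m)/\delta^2},\qquad\text{where}\quad \beta_n(m)=\sum_{r\mid m,\ r>1}\frac{\varphi(r)}{r^n}.
\end{equation}

These results are strongest when $m$ has no small prime factor. If $m$ is even, the right side of (\ref{eq:ims}) is below $1$ for all $\delta<2^{-n/2}m^{-1/2}$. In the plane $\beta_2(m)$ is unbounded, so (\ref{eq:ims}) does not give a positive proportion of the dot products even when $\delta=1/2$ \cite[Remark 4.6]{IMS26}.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|}
\hline
values & setting & lower bound for a set of density $\delta$\\
\hline
dot products & all $m$ & $m/(1+\beta_n(m)/\delta^2)$ \cite{IMS26}\\
\hline
dot products & all $m$, $n\geq2$ & $\delta^{2/n}m$ (Theorem~\ref{thm:dot})\\
\hline
distances & odd $m$, $n\geq3$ & $m$, if $\delta\gg\tau(m)p^{-(n-2)/2}$ \cite{Cov15}\\
\hline
distances & all $m$, $n\geq3$ & $\delta^{2/n}m/3$ (Theorem~\ref{thm:dist})\\
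\hline
distances & all $m\geq 3$, $n=2$ & $\Omega(\delta m/\sqrt{\log\log m})$ (Theorem~\ref{thm:plane})\\
\hline
\end{tabular}
\caption{Lower bounds on the number of dot products and distances in $\Z_m^n$}
\end{table}

In this paper we find the best bounds that hold for all moduli at once. For dot products the answer is an exact inequality.

\begin{thm}\label{thm:dot}
Let $m\geq1$ and $n\geq2$. All nonempty $E,F\subseteq\Z_m^n$ satisfy
\[|E\cdot F|\geq\frac{(|E||F|)^{1/n}}{m}.\]
\end{thm}

Equality holds for $E=a\Z_m^n$ and $F=b\Z_m^n$ whenever $ab\mid m$. The case $n=2$ shows that a planar set of density $\delta$ has at least $\delta m$ dot products, and that $|AA+AA|\geq|A|^2/m$ for every $A\subseteq\Z_m$. For $n=1$ the inequality fails by an unbounded factor, since $\Z_m$ can contain product-free sets of density arbitrarily close to $1$ \cite{KLP12}.

\begin{thm}\label{thm:dist}
Let $m\geq1$ and $n\geq3$. All nonempty $E,F\subseteq\Z_m^n$ satisfy
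\[|\Delta(E,F)|\geq\frac{(|E||F|)^{1/n}}{3m}.\]
\end{thm}

The sets $E=F=a\Z_m^n$ with $a^2\mid m$ show that this is tight up to the constant $3$. In the plane an arithmetic factor appears. Put
\[\lambda(m)=\prod_{p\equiv3\ (4),\ p^2\mid m}\frac{p}{p+1}.\]

\begin{thm}\label{thm:plane}
There is an absolute constant $c_0>0$ such that, for every $m$ and all nonempty $E,F\subseteq\Z_m^2$,
\[|\Delta(E,F)|\geq c_0\,\lambda(m)\,\frac{(|E||F|)^{1/2}}{m}.\]
For $E=F=\Z_m^2$ the reverse inequality holds with $2$ in place of $c_0$.
\end{thm}

By Mertens' theorem for arithmetic progressions, $\lambda(m)=\Omega((\log\log m)^{-1/2})$. This order is attained when $m$ is the square of the product of the primes $p\equiv3\pmod4$ up to some bound. The factor $\lambda(m)$ is the counterpart of the square root of the logarithm in Erd\H{o}s's conjecture for the Euclidean plane \cite{Erd46}. Both come from the density of sums of two squares.

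The main difficulty is that a subset of $\Z_m^n$ need not be a product over the primes dividing $m$. A second moment computed directly modulo $m$ sums over all divisors of $m$, and it loses a factor that depends on their number. We instead treat one prime power at a time and prove that the resulting inequalities multiply with no loss. To do so we turn an inequality for sets into one for functions, by applying the Pr\'ekopa--Leindler inequality to level sets on a logarithmic scale. This use of Pr\'ekopa--Leindler is due to Ball, in his functional form of the Blaschke--Santal\'o inequality \cite{Bal86} (see also \cite{FM07}). Inductions on fibers of a similar kind are used for sumsets in \cite{GMRSZ22}. At a single prime we sort the characters by their order and bound each one by collision probabilities modulo that order, as is done in \cite{DH13,IMS26}.

\subsection{Bounds for an individual modulus}

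The examples above need $m$ to have divisors of the right size, and for a particular $m$ more may be true. Write $\mu(\cdot)$ for density. Let $\Pi_m(\rho)$ be the minimum of $\mu(E\cdot F)$ over all $E,F\subseteq\Z_m^n$ with $\mu(E)\mu(F)\geq\rho$. Define
\[\Phi_m(\rho)=\min\left\{\frac1{ab}+\sqrt{\rho\,a^{n-2}b^{n-1}}\ :\ ab\mid m,\ \rho a^n\leq1\right\}.\]

\begin{thm}\label{thm:each}
For all $m\geq1$, $n\geq2$ and $0<\rho\leq1$, with $\tau=\tau(m)$,
\[\frac{\Phi_m(\rho/\tau^4)}{2\tau^2}\leq\Pi_m(\rho)\leq4\tau\,\Phi_m(\rho).\]
\end{thm}

Since $\tau(m)=m^{o(1)}$, this solves the dot product problem for two sets and every modulus, up to factors $m^{o(1)}$ in the density and in the number of values. For distances, let $\Delta_m(\delta)$ be the minimum of $\mu(\Delta(E,E))$ over all $E\subseteq\Z_m^n$ with $\mu(E)\geq\delta$.

\begin{thm}\label{thm:odd}
Let $n\geq3$ be odd, let $m$ be odd and squarefree, and let $0<\delta\leq1$. Then
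\[\frac{\Psi_m(\delta)}{2\tau(m)^2}\leq\Delta_m(\delta)\leq\Psi_m(\delta),\qquad\text{where}\quad\Psi_m(\delta)=\min_{b\mid m}\left(\frac1b+\delta b^{(n-1)/2}\right).\]
\end{thm}

We do not determine $\Delta_m(\delta)$ for each individual $m$ in the remaining cases. These include the Erd\H{o}s--Falconer problem over prime fields in even dimension.

\subsection{Organization}
Section~\ref{sec:prel} contains the Fourier estimates and the bounds for prime powers. Section~\ref{sec:main} proves the main lemma, which combines different primes. Theorems~\ref{thm:dot} and~\ref{thm:dist} follow in Section~\ref{sec:thms}. The plane needs a finer analysis at each prime, given in Section~\ref{sec:plane}. Section~\ref{sec:each} proves Theorems~\ref{thm:each} and~\ref{thm:odd}.

\section{Preliminaries}\label{sec:prel}

\subsection{Fourier lemmas}

We write $e_r(z)=e^{2\pi iz/r}$. A starred sum $\sum^*_c$ runs over the units of $\Z_r$, and $\bar c$ is the inverse of $c$. Whenever $E,F\subseteq\Z_m^n$ are given, $x\in E$ and $y\in F$ are independent and uniform. For $r\mid m$, let $P_E$ be the distribution of $x$ modulo $r$, and let $\widehat P_E(\xi)=\Ex e_r(\xi\cdot x)$ for $\xi\in\Z_r^n$. Every value of $P_E$ is at most $r^{-n}/\mu(E)$. Together with Parseval's identity this gives
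\begin{equation}\label{eq:coll}
\sum_{z\in\Z_r^n}P_E(z)^2\leq\frac{r^{-n}}{\mu(E)},\qquad\sum_{\xi\in\Z_r^n}|\widehat P_E(\xi)|^2\leq\frac1{\mu(E)}.
\end{equation}

\begin{lem}\label{lem:char}
Let $\rho=\mu(E)\mu(F)$, let $r\mid m$, and let $c$ be a unit modulo $r$. Then
\[\big|\Ex e_r(cQ(x-y))\big|\leq\rho^{-1/2}\left(\frac{\gcd(2,r)}{r}\right)^{n/2}.\]
\end{lem}

\begin{proof}
The matrix $M=(e_r(-2c\,z\cdot z'))_{z,z'\in\Z_r^n}$ has norm $(r\gcd(2,r))^{n/2}$, because the $(z,z')$ entry of $MM^*$ is $r^n$ if $2z=2z'$ and is $0$ otherwise. The expectation is the value of the bilinear form $M$ on the vectors $P_E(z)e_r(cQ(z))$ and $P_F(z)e_r(cQ(z))$. Now apply (\ref{eq:coll}).
\end{proof}

Suppose next that $m=p^k$. For $0\leq j\leq k$ and $t\in\Z_m$ put
\[\nu_j(t)=p^j\Pr[Q(x-y)\equiv t\!\!\pmod{p^j}],\qquad\nu=\nu_k.\]
Norms of these functions are taken with respect to the uniform probability measure. The function $\nu$ has mean $1$ and support $\Delta(E,F)$, so Cauchy--Schwarz gives
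\begin{equation}\label{eq:cs}
\mu(\Delta(E,F))\geq1/\|\nu\|_2^2.
\end{equation}

\begin{lem}\label{lem:tail}
Let $m=p^k$, $n\geq2$ and $\gamma_p=(p-1)/(p^n-p)$. Put $\rho'=\mu(E)\mu(F)/\gcd(2,p)^n$. For $0\leq j\leq k$,
\[\|\nu\|_2^2\leq\|\nu_j\|_2^2+\frac{\gamma_p}{\rho'p^{j(n-1)}},\qquad\|\nu_j\|_2^2\leq p^j\max_t\Pr[Q(x-y)\equiv t\!\!\pmod{p^j}].\]
\end{lem}

\begin{proof}
The function $\nu_j$ is the part of the Fourier expansion of $\nu$ that comes from characters of order at most $p^j$. There are $\varphi(p^i)$ characters of order $p^i$. By Lemma~\ref{lem:char}, each contributes at most $p^{-in}/\rho'$ to $\|\nu\|_2^2$. Finally $\sum_{i>j}\varphi(p^i)p^{-in}=\gamma_pp^{-j(n-1)}$. The second inequality holds because $\nu_j$ has mean $1$.
\end{proof}

We use the following classical facts; see \cite[Chapters 3, 11 and 12]{IK04}. For odd $r$ and a unit $c$ we have $\sum_{z\in\Z_r}e_r(cz^2)=\varepsilon_r(\frac cr)\sqrt r$, where $\varepsilon_r=1$ if $r\equiv1\pmod4$ and $\varepsilon_r=\sqrt{-1}$ otherwise. Expanding $e_r(cQ(z))$ in characters and completing the square gives
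\begin{equation}\label{eq:gauss}
\Ex e_r(cQ(x-y))=\varepsilon_r^n\Big(\frac cr\Big)^nr^{-n/2}\sum_{\xi\in\Z_r^n}\widehat P_E(\xi)\overline{\widehat P_F(\xi)}\,e_r\big(-\overline{4c}\,Q(\xi)\big).
\end{equation}
The Weil--Estermann bound for Kloosterman sums and the bound for Sali\'e sums are
\begin{align}
\Big|\sum\nolimits_c^*e_r(cs+\bar ct)\Big|&\leq\tau(r)\sqrt r&&\text{if }\gcd(s,t,r)=1,\label{eq:weil}\\
\Big|\sum\nolimits_c^*\Big(\frac cr\Big)e_r(cs+\bar ct)\Big|&\leq\tau(r)\sqrt r&&\text{if $r$ is odd and squarefree.}\label{eq:salie}
\end{align}
The second bound holds for all $s,t$. Indeed, the sum factors over the primes dividing $r$, and the factor at a prime dividing $st$ is a Gauss sum or zero.

\subsection{Expanding maps and prime powers}

\begin{define}
Let $X,Y,Z$ be nonempty finite sets. A map $\psi:X\times Y\to Z$ is {\em $(n,\kappa)$-expanding} if
\[\mu(\psi(E\times F))\geq\kappa\,(\mu(E)\mu(F))^{1/n}\]
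for all $E\subseteq X$ and $F\subseteq Y$.
\end{define}

For subsets of $\Z_m^n$ we have $m(\mu(E)\mu(F))^{1/n}=(|E||F|)^{1/n}/m$. So Theorems~\ref{thm:dot}, \ref{thm:dist} and~\ref{thm:plane} assert that certain maps are expanding. For prime powers the dot product is handled by an elementary count.

\begin{claim}\label{cl:dot}
If $m=p^k$, the dot product on $\Z_m^n$ is $(n,1)$-expanding.
\end{claim}

\begin{proof}
Let $E,F$ be nonempty, and let $M$ be the subgroup generated by $E$. The vector space $M/pM$ has dimension at most $n$. Choose $x_1,\ldots,x_n\in E$, with repetition if needed, whose images span it. Since $M$ is a $p$-group, these vectors generate $M$. The homomorphism $y\mapsto(x_1\cdot y,\ldots,x_n\cdot y)$ therefore has kernel $M^\perp$, of size $m^n/|M|\leq m^n/|E|$. It maps $F$ into the $n$-th Cartesian power of $E\cdot F$. Hence $|F|\leq|E\cdot F|^nm^n/|E|$.
\end{proof}

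\begin{claim}\label{cl:dist}
If $m=p^k$ and $n\geq2$, the map $Q(x-y)$ on $\Z_m^n$ is $(n,\kappa_p)$-expanding with
\[\kappa_p=\frac1{\gcd(2,p)(1+\gamma_p)}=\frac1{\gcd(2,p)}\cdot\frac{1-p^{1-n}}{1-p^{-n}}.\]
\end{claim}

\begin{proof}
Let $E,F$ be nonempty. With $\rho'$ as in Lemma~\ref{lem:tail}, write $\rho'^{-1/n}=p^jR$, where $j\geq0$ and $1\leq R<p$. Then
\[\|\nu\|_2^2\leq p^j(1+\gamma_pR^n).\]
This follows from Lemma~\ref{lem:tail} if $j\leq k$, and from $\|\nu\|_2^2\leq p^k$ if $j>k$. The convex function $1+\gamma_pR^n$ agrees with the linear function $(1+\gamma_p)R$ at $R=1$ and at $R=p$. So $\|\nu\|_2^2\leq(1+\gamma_p)\rho'^{-1/n}$, and the claim follows from (\ref{eq:cs}).
\end{proof}

\section{Proof of the Main Lemma}\label{sec:main}

Given $\psi_1:X_1\times Y_1\to Z_1$ and $\psi_2:X_2\times Y_2\to Z_2$, their product is the map
\[(\psi_1\times\psi_2)\big((x_1,x_2),(y_1,y_2)\big)=\big(\psi_1(x_1,y_1),\psi_2(x_2,y_2)\big).\]
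We need the Pr\'ekopa--Leindler inequality on the line \cite{Gar02}. It states that if $f_*,g_*,h_*:\R\to[0,\infty)$ are integrable and $h_*(\frac{u+v}2)\geq\sqrt{f_*(u)g_*(v)}$ for all $u,v$, then $\int h_*\geq(\int f_*\int g_*)^{1/2}$.

\begin{lem}\label{lem:main}
Let $n\geq2$ and $\kappa,\kappa'>0$. If $\psi_1$ is $(n,\kappa)$-expanding and $\psi_2$ is $(n,\kappa')$-expanding, then $\psi_1\times\psi_2$ is $(n,\kappa\kappa')$-expanding.
\end{lem}

\begin{proof}
Let $E\subseteq X_1\times X_2$ and $F\subseteq Y_1\times Y_2$, and let $S\subseteq Z_1\times Z_2$ be the image of $E\times F$. The argument has four steps.

\subsubsection*{Step 1: Passing to fibers.}
For $x\in X_1$ let $E_x\subseteq X_2$ be the fiber of $E$ over $x$, and define $F_y$ and $S_z$ likewise. Put
\[f(x)=\mu(E_x)^{1/n},\qquad g(y)=\mu(F_y)^{1/n},\qquad h(z)=\mu(S_z)/\kappa'.\]
The fiber of $S$ over $\psi_1(x,y)$ contains $\psi_2(E_x\times F_y)$. The hypothesis on $\psi_2$ therefore gives
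\begin{equation}\label{eq:fib}
h(\psi_1(x,y))\geq f(x)g(y)\qquad\text{for all }x\in X_1,\ y\in Y_1.
\end{equation}
With respect to uniform probability measures, $\|f\|_n=\mu(E)^{1/n}$, $\|g\|_n=\mu(F)^{1/n}$ and $\|h\|_1=\mu(S)/\kappa'$. It remains to show that $\|h\|_1\geq\kappa\|f\|_n\|g\|_n$.

\subsubsection*{Step 2: Comparing level sets.}
For $s>0$ let $A(s)$, $B(s)$ and $H(s)$ be the densities of $\{f\geq s\}$, $\{g\geq s\}$ and $\{h\geq s\}$. By (\ref{eq:fib}), $\psi_1$ maps $\{f\geq s\}\times\{g\geq t\}$ into $\{h\geq st\}$. The hypothesis on $\psi_1$ gives
\begin{equation}\label{eq:level}
H(st)\geq\kappa\,(A(s)B(t))^{1/n}\qquad\text{for all }s,t>0.
\end{equation}

\subsubsection*{Step 3: Integrating over the levels.}
Define
\[f_*(u)=A(e^u)^{2/n}e^{2u},\qquad g_*(u)=B(e^u)^{2/n}e^{2u},\qquad h_*(u)=\kappa^{-1}H(e^{2u})e^{2u}.\]
Inequality (\ref{eq:level}) says exactly that $h_*(\frac{u+v}2)\geq\sqrt{f_*(u)g_*(v)}$. Also $\int h_*=\frac1{2\kappa}\int_0^\infty H=\frac1{2\kappa}\|h\|_1$. By Pr\'ekopa--Leindler,
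\begin{equation}\label{eq:pl}
\|h\|_1\geq\kappa\Big(2\int f_*\Big)^{1/2}\Big(2\int g_*\Big)^{1/2}.
\end{equation}

\subsubsection*{Step 4: Recovering the norms.}
Write $f^2=\int_0^\infty2s\,\mathbf 1_{\{f\geq s\}}\,ds$. Since $n\geq2$, Minkowski's inequality holds in $L^{n/2}$, and so
\[\|f\|_n^2=\|f^2\|_{n/2}\leq\int_0^\infty2s\,A(s)^{2/n}\,ds=2\int f_*.\]
The same holds for $g$. Substituting into (\ref{eq:pl}) gives $\|h\|_1\geq\kappa\|f\|_n\|g\|_n$.
\end{proof}

\section{Proof of Theorems~\ref{thm:dot} and~\ref{thm:dist}}\label{sec:thms}

By the Chinese remainder theorem, each of the maps $x\cdot y$ and $Q(x-y)$ modulo $m$ is the product of the corresponding maps modulo the prime powers $p^k\,\|\,m$. So we can apply Lemma~\ref{lem:main} once for each prime.

\begin{proof}[Proof of Theorem~\ref{thm:dot}]
By Claim~\ref{cl:dot} every factor is $(n,1)$-expanding. Hence so is the product.
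\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
By Claim~\ref{cl:dist} the distance map modulo $m$ is $(n,\kappa)$-expanding with $\kappa=\prod_{p\mid m}\kappa_p$. Each $\kappa_p$ is less than $1$ and increases with $n$. For $n\geq3$ we get
\[\kappa\geq\frac12\prod_p\frac{1-p^{-2}}{1-p^{-3}}=\frac{\zeta(3)}{2\zeta(2)}>\frac13.\qedhere\]
\end{proof}

\section{The case of the plane}\label{sec:plane}

For $n=2$, Claim~\ref{cl:dist} gives $\kappa_2=1/3$ and $\kappa_p=p/(p+1)$ for odd $p$. The product of these constants can be as small as a multiple of $1/\log\log m$. We show that the loss is summable at all primes except those that appear in $\lambda(m)$.

\begin{lem}\label{lem:plane}
Let $p$ exceed a suitable absolute constant $p_0$. If $k=1$ or $p\equiv1\pmod4$, then the map $Q(x-y)$ on $\Z_{p^k}^2$ is $(2,1-p^{-2})$-expanding.
\end{lem}

\begin{proof}
Let $E,F$ be nonempty, $S=\Delta(E,F)$ and $A=(\mu(E)\mu(F))^{-1/2}$. Suppose, for a contradiction, that $\mu(S)<(1-p^{-2})/A$. Then $A<p^k$, and $\|\nu\|_2^2>A$ by (\ref{eq:cs}). All implied constants below are absolute.

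\subsubsection*{Step 1: Reducing to a nearly extremal pair.}
Write $A=p^jR$ with $p^{-1/2}\leq R<p^{1/2}$, so that $0\leq j\leq k$. Let $1-\eta$ be the largest probability that $Q(x-y)$ lies in a single residue class modulo $p^j$. Here $\gamma_p=1/p$, so Lemma~\ref{lem:tail} gives
\begin{equation}\label{eq:R}
R<1-\eta+R^2/p.
\end{equation}
Hence $R<2$, and then $R<1+4/p$. If $j=0$ we have $R\geq1$. If $j\geq1$, Lemma~\ref{lem:tail} with $j-1$ in place of $j$ gives $R<1/p+R^2$, that is, $R>1-1/(pR)$. Hence $R>1/2$, and then $R>1-2/p$. Returning to (\ref{eq:R}), we have in all cases
\[R=1+O(1/p),\qquad\eta=O(1/p).\]

If $j=0$, both sets have density above $1/2$, so $E-F=\Z_{p^k}^2$. The form $Q$ is surjective under either hypothesis of the lemma. Thus $\mu(S)=1$, a contradiction.

If $j=k$, then $R<1$. Lemma~\ref{lem:char} gives $|\Ex e_{p^k}(Q(x-y))|\leq R<1$, so $|S|\geq2$. Thus $\mu(S)\geq2p^{-k}>1/A$, again a contradiction.

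We are left with $1\leq j<k$, and therefore $p\equiv1\pmod4$.

\subsubsection*{Step 2: Bounding the contribution of each order.}
For $\xi\in\Z_{p^k}^2$ put $w(\xi)=A^{-1}\widehat P_E(\xi)\overline{\widehat P_F(\xi)}$. By (\ref{eq:coll}) we have $\sum_\xi|w(\xi)|\leq1$. For $1\leq i\leq k$ let $D_i=\nu_i-\nu_{i-1}$. By (\ref{eq:gauss}),
\[D_i(t)=Ap^{-i}\sum_{\xi\in\Z_{p^i}^2}w(p^{k-i}\xi)K_i(t,\xi),\qquad K_i(t,\xi)=\sum\nolimits_c^*e_{p^i}\big(-ct-\overline{4c}\,Q(\xi)\big).\]

Suppose that $p^v\,\|\,t$ with $v<i$, and put $\ell=i-v$. Write $\gcd(t,Q(\xi),p^i)=p^{i-\ell'}$, so that $\ell'\geq\ell$. Dividing out this common factor and using (\ref{eq:weil}) gives $|K_i(t,\xi)|\leq p^i(\ell'+1)p^{-\ell'/2}$. Therefore $|D_i(t)|\leq A(\ell+1)p^{-\ell/2}$. Summing over $i$,
\begin{equation}\label{eq:high}
\sum_{v<i\leq k}|D_i(t)|=O(p^{j-1/2})\qquad\text{if }p^v\,\|\,t.
\end{equation}

If instead $p^i\mid t$, then $K_i(t,\xi)$ is a Ramanujan sum. It equals $p^i-p^{i-1}$ when $p^i\mid Q(\xi)$, and otherwise it has absolute value at most $p^{i-1}$. Hence $|D_i(0)|\leq A(1-1/p)$ and
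\begin{equation}\label{eq:zero}
D_i(0)=A\Big(\sum_{\xi\in\Z_{p^i}^2,\ Q(\xi)=0}\operatorname{Re}w(p^{k-i}\xi)+O(1/p)\Big).
\end{equation}

\subsubsection*{Step 3: Analyzing the popular class.}
Let $t_0$ lie in the class modulo $p^j$ that has probability $1-\eta$. Since $\nu_{j-1}\leq p^{j-1}$,
\[D_j(t_0)\geq p^j(1-\eta-1/p).\]
By (\ref{eq:high}) this is possible only if $p^j\mid t_0$. So we may take $t_0=0$. Comparing with $D_j(0)\leq p^jR(1-1/p)$ gives
\begin{equation}\label{eq:eta}
\eta\geq(1-R)(1-1/p).
\end{equation}
Moreover, (\ref{eq:zero}) with $i=j$ shows that the positive values of $\operatorname{Re}w$ sum to at least $1-O(1/p)$. As $\sum|w|\leq1$, the negative values sum to at least $-O(1/p)$. Now (\ref{eq:zero}) with $i=j+1$ gives
\begin{equation}\label{eq:next}
D_{j+1}(0)\geq-O(p^{j-1}).
\end{equation}

\subsubsection*{Step 4: Counting the distances.}
We have $\nu=\nu_j+\sum_{i>j}D_i$ and $\nu_j(0)=(1-\eta)p^j$. If $p^j\,\|\,t$, then $\nu(t)>0$ by (\ref{eq:high}). If $p^{j+1}\,\|\,t$, or if $k=j+1$ and $t=0$, then $\nu(t)>0$ by (\ref{eq:next}) and (\ref{eq:high}). So the multiples of $p^j$ in $S$ have density at least $p^{-j}(1-p^{-2})$.

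If $p^j\nmid t$, then $\nu(t)\leq\eta p^j+O(p^{j-1/2})\leq p^j/4$. These $t$ carry total probability $\eta$, so those in $S$ have density at least $4\eta p^{-j}$. Altogether,
\[\mu(S)\geq p^{-j}(1-p^{-2}+4\eta).\]
If $R\geq1$, this is at least $(1-p^{-2})/A$. If $R<1$, then (\ref{eq:eta}) gives $4\eta\geq2(1-R)\geq1/R-1$, and so $\mu(S)\geq p^{-j}(1/R-p^{-2})\geq(1-p^{-2})/A$. Both cases contradict our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Use Claim~\ref{cl:dist} for the primes $p\leq p_0$ and for the primes $p\equiv3\pmod4$ with $p^2\mid m$. Use Lemma~\ref{lem:plane} for all other primes. Lemma~\ref{lem:main} then gives the lower bound, with $c_0=3^{-p_0}/\zeta(2)$.

For the upper bound, let $p\equiv3\pmod4$. A sum of two squares that is divisible by $p$ is divisible by $p^2$. So $Q$ takes at most a fraction
\[1-\frac{p-1}{p^2}=\frac p{p+1}(1+p^{-3})\]
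of the values modulo $p^2$. Hence $\mu(Q(\Z_m^2))\leq\zeta(3)\lambda(m)<2\lambda(m)$.
\end{proof}

\section{The case of an individual modulus}\label{sec:each}

Let $C_r(z)=\sum_c^*e_r(cz)$ be the Ramanujan sum. The indicator of $m\mid z$ equals $\frac1m\sum_{r\mid m}C_r(z)$. So a random variable $T$ with values in $S\subseteq\Z_m$ satisfies
\begin{equation}\label{eq:one}
1=\frac1m\sum_{r\mid m}\sum_{t\in S}\Ex C_r(T-t).
\end{equation}
Both lower bounds come from the largest part of this sum.

\begin{claim}\label{cl:ram}
Suppose that $\mu(E)\mu(F)\geq\rho$ and $r\mid m$. Put $a=\gcd(t,r)$ and $b=r/a$. Then
\[|\Ex C_r(x\cdot y-t)|\leq\min\big(ab,\ (\rho\,a^{n-2}b^{n-1})^{-1/2}\big).\]
\end{claim}

\begin{proof}
The first bound is trivial. The expectation equals $\sum_zP_E(z)\,(W\widehat P_F)(z)$, where $W$ acts on functions on $\Z_r^n$ by $(Wf)(z)=\sum_c^*e_r(-ct)f(cz)$. Dilations form a unitary representation of the abelian group $\Z_r^*$. So every singular value of $W$ is the absolute value of a sum $G(t)=\sum_c^*\chi(c)e_r(-ct)$, where $\chi$ is a character of $\Z_r^*$.

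By Parseval, $\sum_{t'\in\Z_r}|G(t')|^2=r\varphi(r)$. Also $|G|$ is constant on the $\varphi(b)$ unit multiples of $t$. Thus $|G(t)|^2\leq r\varphi(r)/\varphi(b)\leq ra$. By (\ref{eq:coll}), the expectation has absolute value at most $\rho^{-1/2}r^{-n/2}(ra)^{1/2}$, which is the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:each}]
For the lower bound, apply (\ref{eq:one}) to $T=x\cdot y$ and $S=E\cdot F$. Group the terms by the pair $(a,b)$ of Claim~\ref{cl:ram}. There are at most $\tau^2$ pairs. The values of $t$ that occur for a given pair lie in $S$ and are divisible by $a$. So some pair satisfies
\[\tau^{-2}\leq\min\big(\mu(S),1/a\big)\cdot\min\big(ab,\ (\rho\,a^{n-2}b^{n-1})^{-1/2}\big).\]
Using the factor $1/a$ we get $\rho a^n\leq\tau^4$, so $(a,b)$ is allowed in the definition of $\Phi_m(\rho/\tau^4)$. Using the factor $\mu(S)$ we get
\[2\tau^2\mu(S)\geq\frac1{ab}+\sqrt{\rho\,a^{n-2}b^{n-1}}\geq\Phi_m(\rho/\tau^4).\]

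For the upper bound, let $(a,b)$ attain $\Phi_m(\rho)$ and put $h=\lceil\sqrt{\rho\,a^nb^{n+1}}\,\rceil$. Then $h/(ab)\leq\Phi_m(\rho)$. If $h>\varphi(b)$, take $E=a\Z_m^n$ and $F=\Z_m^n$. These sets satisfy $\mu(E)\mu(F)=a^{-n}\geq\rho$ and
\[\mu(E\cdot F)=\frac1a\leq\frac b{\varphi(b)}\cdot\frac h{ab}\leq\tau\,\Phi_m(\rho).\]

If $h\leq\varphi(b)$, there is $H\subseteq\Z_b^*$ with $|H|\geq h$ and $|HH|\leq4h$. This is clear for $h=1$. For $h>1$, choose subgroups $G<G'$ of $\Z_b^*$ with $|G|<h\leq|G'|$ and with $G'/G$ cyclic, generated by $gG$. Let $H$ be the union of the cosets $g^iG$ for $0\leq i<\lceil h/|G|\rceil$. Then $h\leq|H|<2h$ and $|HH|\leq2|H|$. Now take
\[E=\{x:x\equiv(au,0,\ldots,0)\!\!\pmod{ab}\text{ for some }u\in H\},\qquad F=\{y:y_1\bmod b\in H\}.\]
Then $\mu(E)\mu(F)=|H|^2/(a^nb^{n+1})\geq\rho$. Every dot product lies in $a\cdot HH$ modulo $ab$, so $\mu(E\cdot F)\leq4h/(ab)\leq4\Phi_m(\rho)$.
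\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $F=E$ have density at least $\delta$, and let $S=\Delta(E,E)$. Since $n$ is odd, summing (\ref{eq:gauss}) against $e_r(-ct)$ produces Sali\'e sums. By (\ref{eq:salie}) and (\ref{eq:coll}),
\[|\Ex C_r(Q(x-y)-t)|\leq\min\big(r,\ \tau(r)\,r^{-(n-1)/2}/\delta\big).\]
By (\ref{eq:one}), for some $r\mid m$ this minimum is at least $1/(\tau(m)\mu(S))$. Hence
\[2\tau(m)^2\mu(S)\geq1/r+\delta r^{(n-1)/2}\geq\Psi_m(\delta).\]

The upper bound is the example of \cite{HIKR11}, taken modulo a divisor $b$ of $m$. For each prime $p\mid b$, the form $Q$ has a totally isotropic subspace $V_p\subseteq\Z_p^n$ of dimension $(n-1)/2$. Choose $z_p\in V_p^\perp\setminus V_p$. The Chinese remainder theorem gives a totally isotropic subgroup $V\subseteq\Z_b^n$ of size $b^{(n-1)/2}$, and a vector $z\in V^\perp$ of order $b$ modulo $V$.

Put $h=\lceil\delta b^{(n+1)/2}\rceil$. If $h>b$, then $\delta b^{(n-1)/2}>1$ and there is nothing to prove for this $b$. Otherwise let $E$ consist of the vectors that lie in $V+\{0,z,\ldots,(h-1)z\}$ modulo $b$. Then $\mu(E)=hb^{-(n+1)/2}\geq\delta$. Modulo $b$, every distance equals $i^2Q(z)$ for some $0\leq i<h$. So $\mu(\Delta(E,E))\leq h/b\leq1/b+\delta b^{(n-1)/2}$.
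\end{proof}

\end{document}
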